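\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\EX}{\mathbb{E}}

\title{The Cop-Win Threshold of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a single cop can catch a robber on the geometric graph with connectivity radius $r$ on $n$ random points of $[0,1]^d$. For $d=2$, Beveridge, Dudek, Frieze and M\"uller [CPC '12] proved that, with high probability, the cop wins if $r\ge C(\log n/n)^{1/5}$ and loses if $r\le c\log n/\sqrt n$. Alon and Pra\l{}at [DAM '14] proved that the cop wins in dimension $d$ if $r\ge C(\log n/n)^{1/(3d-1)}$.

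We close the polynomial gap in the plane and find the order of the threshold in every dimension. It is $n^{-1/5}$, with no logarithmic factor, for $d=2$, and $(\log n/n)^{1/(3d-1)}$ for $d\ge3$. In the plane, the robber's strategy comes from oriented percolation in a thin channel wrapped around a circle.
\end{abstract}

\section{Introduction}
In the game of \emph{cops and robbers}, a cop and then a robber each choose a vertex of a graph. They take turns, each moving along an edge or staying put. The graph is \emph{cop-win} if the cop can force a meeting. Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Q} showed that the finite cop-win graphs are exactly the \emph{dismantlable} ones: those that can be reduced to one vertex by repeatedly deleting a dominated vertex. The same class arises in the study of Gibbs measures~\cite{BW} and, under the name of strong collapsibility, in topology~\cite{BM}.

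\subsection{Pursuit in random geometric graphs}
The \emph{random geometric graph} $G_d(n,r)$ has as vertices $n$ independent uniform points of $[0,1]^d$. Two vertices are adjacent if their distance is at most $r$.

Beveridge, Dudek, Frieze and M\"uller~\cite{BDFM} studied the game for $d=2$. They proved that with high probability (whp) one cop wins if $r\ge C(\log n/n)^{1/5}$, two cops win if $r\ge C(\log n/n)^{1/4}$, and one cop loses if $r\le c\log n/\sqrt n$. Here $c,C>0$ are suitable constants. Alon and Pra\l{}at~\cite{AP} proved that $G_d(n,r)$ is cop-win whp if $r^{3d-1}\ge C\log n/n$, with $C$ depending on $d$.

In the plane, these results leave the game undecided for average degrees between $\log^2n$ and roughly $n^{3/5}$. We know of no later work that narrows this range. Topology does not help the robber there: M\"uller and Stehl\'ik~\cite{MS} showed that the clique complex of $G_d(n,r)$ is contractible whp as soon as $r\ge C(\log n/n)^{1/d}$.

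\subsection{Our results}
We determine the threshold up to a constant factor.

\begin{theorem}\label{t:main}
Let $r_2(n)=n^{-1/5}$, and let $r_d(n)=(\log n/n)^{1/(3d-1)}$ for $d\ge3$. For every $d\ge2$ there are constants $c,C>0$ such that:
\begin{enumerate}[(a)]
\item if $r\le c\,r_d(n)$, then whp $G_d(n,r)$ is not cop-win;
\item if $r\ge C\,r_d(n)$, then whp $G_d(n,r)$ is cop-win.
\end{enumerate}
\end{theorem}

Part (b) for $d\ge3$ is the theorem of~\cite{AP}. We prove the other three statements. Combined with~\cite{BDFM}, they show that whp exactly two cops are needed in the plane when $C(\log n/n)^{1/4}\le r\le cn^{-1/5}$.

The main difficulty is part (a) in the plane. Our starting point is the analysis of shortest paths by Karczmarz, Pawlewicz and Sankowski~\cite{KPS}, which builds on that of Sedgewick and Vitter~\cite{SV}. They confine nearly straight paths to a thin ellipse and lay out a \emph{channel} of flat boxes. Oriented percolation then gives a crossing of the channel, with a failure bound that does not depend on its length. We wrap such a channel around a circle and turn a crossing into a closed track for the robber.

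The track must offer the cop no shortcut. In~\cite{BDFM} this is achieved by a cycle in which each vertex is the only common neighbor of its two neighbors. Such a cycle is found there by luck, at a cost exponential in its length. We impose uniqueness only at widely spaced \emph{pins}, and join the pins by shortest paths. Our key lemma shows that this produces a highly supercritical process.

Several other tools are borrowed. The length scales we use are those of the hop-distance estimates in~\cite{DMPP}. Our concentration and straightness estimates follow methods of first-passage percolation~\cite{Kesten,Alexander,Newman}, with shear invariance used as in~\cite{BCK}. We average over directions as in Kaufman's proof of the projection theorem~\cite{Kaufman}. Percolation was used to pin interfaces in~\cite{DDS}. For part (b), we combine a game resembling that of Kohn and Serfaty~\cite{KS} with a multiscale argument of the kind used for depinning in~\cite{BT}.

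\section{Preliminaries}
Let $G=G_d(n,r)$ have vertex set $V$, and let $o$ be the center of the cube. We write $N[u]$ for the closed neighborhood of $u$. A vertex $u$ is \emph{dominated} if $N[u]\subseteq N[v]$ for some $v\ne u$. An induced subgraph is \emph{isometric} if its hop distances agree with those of $G$.

\begin{definition}[Hideout]
A set $S\subseteq V$ with $|S|\ge2$ is a \emph{hideout} if no vertex of $S$ is dominated in any isometric subgraph containing $S$.
\end{definition}

\begin{observation}
A graph with a hideout is not cop-win.
\end{observation}
\begin{proof}
Deleting a dominated vertex preserves the remaining distances. So a dismantling can never delete a first vertex of $S$.
\end{proof}

If $nr^d\le\sqrt{\log n}$, then $G$ is disconnected whp~\cite{Penrose}. In proving part (a) we therefore assume $nr^d\to\infty$. Our hideouts will be certified by the vertices in a fixed region of volume $o(1)$. The total variation distance between $\mathrm{Bin}(n,p)$ and $\mathrm{Poisson}(np)$ is at most $p$, so in part (a) we may take $V$ to be a Poisson process of intensity $n$.

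We use two results on percolation. The first is the contour estimate of~\cite[Section~6]{KPS}; see also~\cite{Durrett}.

\begin{fact}\label{f:grid}
There is $q_0>0$ with the following property. If the sites of a square grid of any size are closed independently with probability $q_0$, then with probability at least $3/4$ an up-right path of open sites joins the lower left and upper right corners.
\end{fact}

\begin{fact}[\cite{LSS}]\label{f:lss}
There is $q_1>0$ with the following property. Suppose that each site of $\mathbb Z$ is closed with probability at most $q_1$, and that sets of sites at distance at least $7$ are independent. Then the set of open sites stochastically dominates the one obtained by closing sites independently with probability $q_0$.
\end{fact}

\section{A hideout in dimension at least three}
We first prove Theorem~\ref{t:main}(a) for $d\ge3$. Put
\[
\lambda=nr^d,\qquad \phi=\max\{4r,\lambda^{-1/(2d-1)}\}=o(1).
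\]
Move $o$ to the origin and rescale by $1/r$. The connectivity radius is now $1$ and the intensity is $\lambda$. Consider the shell
\[
\Sigma=\{x:1/\phi\le\|x\|\le1/\phi+\phi\}.
\]
Its unit neighborhood lies in the cube and occupies a fraction $o(1)$ of it.

For $u\in\Sigma$ let $\hat u=u/\|u\|$. Call a vertex $u\in\Sigma$ \emph{lonely} if no other vertex lies in the cylinder
\[
C(u)=\{u+s\hat u+t:\ |s|\le5\phi,\ t\perp\hat u,\ \|t\|\le10\phi^2\}.
\]
For a unit vector $e\perp\hat u$ define
\[
Q(u,e)=\{w\in\Sigma:\ 1-\phi^2\le\|w-u\|^2\le1,\ \langle w-u,e\rangle\ge1/2\}.
\]
We let $e$ range over a $\frac14$-net of such vectors, of size $O(1)$.

\begin{lemma}\label{l:cyl}
If $u\in\Sigma$ and $v\notin C(u)$, then for some $e$ in the net, every $w\in Q(u,e)$ has $\|w-v\|>1$.
\end{lemma}
\begin{proof}
Write $v=u+s\hat u+t$ with $t\perp\hat u$. Choose $e$ within $1/4$ of $-t/\|t\|$, or arbitrarily if $t=0$. For $w\in Q(u,e)$ and $z=w-u$ we have $\langle z,t\rangle\le-\|t\|/4$. The quantity $\|w\|^2-\|u\|^2=2\|u\|\langle z,\hat u\rangle+\|z\|^2$ has absolute value at most $3$, so $|\langle z,\hat u\rangle|\le2\phi$. Hence
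\[
\|w-v\|^2\ge1-\phi^2-4\phi|s|+s^2+\|t\|/2=1+(|s|-2\phi)^2+\|t\|/2-5\phi^2 .
\]
This exceeds $1$ if $|s|>5\phi$ or $\|t\|>10\phi^2$.
\end{proof}

\begin{lemma}\label{l:lonely}
If $c$ is small enough, then whp $Q(u,e)$ contains a lonely vertex for every vertex $u\in\Sigma$ and every $e$ in its net.
\end{lemma}
\begin{proof}
A cylinder is empty with probability $\exp(-O(\lambda\phi^{2d-1}))$. Either $\lambda\phi^{2d-1}=1$, or else $\phi=4r\le n^{-1/(3d)}$ and $\lambda\phi^{2d-1}\le4^{2d-1}c^{3d-1}\log n$. For small $c$, in both cases this probability is $\Omega(\sqrt\phi)$ and $\lambda\le\phi^{-O(1)}$.

Fix $u$ and $e$. Describe $z=w-u$ by its length, its component along $\hat u$, and the direction $\omega\in\mathbb S^{d-2}$ of its remaining component. In $Q(u,e)$ the length ranges over an interval of size $\Theta(\phi^2)$. Given the length, the component along $\hat u$ ranges over an interval of size $\Theta(\phi)$. Since $d\ge3$, we can choose $\Omega(1/\phi)$ caps for $\omega$, of radius $\phi$, whose centers are within angle $1/2$ of $e$ and at least $30\phi$ apart. Each cap gives a piece of $Q(u,e)$ of volume $\Omega(\phi^{d+1})=\Omega(1/\lambda)$. Shrink each piece to volume $\Theta(1/\lambda)$.

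With probability $\Omega(\sqrt\phi)$, a given piece contains exactly one vertex and that vertex is lonely. These events are independent, because $C(w)$ lies within distance $6\phi$ of $w$. They are also unaffected by adding a vertex at $u$. So they all fail with probability $\exp(-\Omega(\phi^{-1/2}))$. The expected number of vertices in $\Sigma$ is $\phi^{-O(1)}$, and a union bound (Mecke's formula) finishes the proof.
\end{proof}

Whp $\Sigma$ contains a vertex. By Lemma~\ref{l:lonely}, the set $S$ of lonely vertices then has at least two elements. By both lemmas, for every $u\in S$ and every vertex $v\ne u$, some $w\in S$ lies in $N[u]\setminus N[v]$. Thus $S$ is a hideout.

For $d=2$ this argument fails, because $C(u)$ and $Q(u,e)$ both have area $\Theta(\phi^3)$.

\section{A hideout in the plane}\label{s:plane}

\subsection{Layers}\label{s:layers}
We first describe a model of nearly straight paths whose edges have length close to $r$. A \emph{location} is a triple $u=(k_u,y_u,\ell_u)\in\mathbb Z\times\mathbb R^2$. Its coordinates are called \emph{layer}, \emph{offset} and \emph{lag}. Each layer carries an independent Poisson process of intensity $1$, whose points are the \emph{vertices}.

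If $k_w=k_u+1$, the pair $(u,w)$ has \emph{slope} $y_w-y_u$ and
\[
\slack(u,w)=\ell_w-\ell_u-(y_w-y_u)^2 .
\]
The pair is a \emph{step} if its slack is nonnegative. A \emph{route} is a sequence of consecutive steps whose intermediate locations are vertices. We say that $u$ \emph{reaches} $w$ if there is a route from $u$ to $w$.

To see the meaning of this, take a small $\theta>0$ and place the location $(k,y,\ell)$ at the point
\begin{equation}\label{e:cart}
(rk-r\theta^2\ell,\ \sqrt2\,r\theta y).
\end{equation}
Then for $k_w=k_u+1$,
\begin{equation}\label{e:dist}
\|u-w\|^2=r^2\bigl(1-2\theta^2\slack(u,w)+\theta^4(\ell_w-\ell_u)^2\bigr).
\end{equation}

The model is invariant under the reversal $(k,y,\ell)\mapsto(-k,y,-\ell)$, which reverses routes. It is also invariant under the maps
\begin{equation}\label{e:shear}
\Phi_{i,a,t,p}(k,y,\ell)=(k+i,\ y+a+pk,\ \ell+t+2py+p^2k),
\end{equation}
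which preserve area and slack, and add $p$ to every slope.

Let $T=64$, and let $K$ be a large power of two.

\begin{definition}[Links and pins]
A step is \emph{tight} if its slack and the absolute value of its slope are at most $T$. Locations $u,w$ with $k_w=k_u+K$ are \emph{linked} if $u$ reaches $w$ and every route from $u$ to $w$ begins and ends with a tight step.

A vertex is a \emph{pin} if no other vertex of its layer is within $2T^2$ of it in both offset and lag. A set of locations in one layer is \emph{spread} if it has $\lceil K^{0.7}\rceil$ elements whose offsets differ pairwise by at least $K^{0.05}$.
\end{definition}

Given a constant $\nu$, define the \emph{boxes}
\[
B(i,j)=\{(iK,y,\ell):\ |y|\le2K,\ (i\nu+j)K\le\ell<(i\nu+j+1)K\}.
\]
The following key lemma is proved in Section~\ref{s:key}.

\begin{lemma}\label{l:key}
There is $\nu\in[3/2,7/2]$ with the following property. Let $A\subseteq B(0,0)$ be a fixed spread set. With probability tending to $1$ as $K\to\infty$, uniformly in $A$, each of $B(1,0)$ and $B(1,1)$ contains a spread set of pins, every one of which is linked to an element of $A$.
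\end{lemma}

\subsection{Wrapping the layers around a circle}
Define $\theta$ by $\sqrt2\,nr^2\theta^3=1$, so that $\theta\to0$. For a radius $R$ put $\kappa=r/(R\theta)$. In place of~\eqref{e:cart}, put the location $(k,y,\ell)$ at the point with polar coordinates $(\rho,\alpha)$ about $o$ given by
\begin{equation}\label{e:polar}
\rho^2=R^2+2\sqrt2\,Rr\theta y,\qquad \alpha=(rk-r\theta^2\ell)/R .
\end{equation}
On each layer this map multiplies area by $1/n$.

\begin{lemma}\label{l:embed}
Fix $K$ and $H,\zeta>0$, and let $\theta$ and $\kappa$ be small enough. Suppose that $k_w-k_u=j\in[1,K]$ and $|y_u|,|y_w|,|\ell_w-\ell_u|\le H$.
\begin{enumerate}[(a)]
\item We have $\|u-w\|=rj-r\theta^2\bigl(\ell_w-\ell_u-(y_w-y_u)^2/j+\epsilon\bigr)$ with $|\epsilon|\le\zeta$.
\item Let $0<i<j$. Every point $x$ of the plane with $\|x-u\|\le ir$ and $\|x-w\|\le(j-i)r$ is a location of layer $k_u+i$ with
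\[
\ell_u-\zeta\le\ell_x\le\ell_w+\zeta,\qquad (y_x-y_u)^2\le i(\ell_w-\ell_u+2\zeta).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Implicit constants depend only on $K$ and $H$. We use the identity
\begin{equation}\label{e:cos}
\|u-w\|^2=(\rho_w-\rho_u)^2+4\rho_u\rho_w\sin^2\frac{\alpha_w-\alpha_u}2 .
\end{equation}
Both radii are $R(1+O(\kappa\theta^2))$. Their difference is $\sqrt2\,r\theta(y_w-y_u)(1+O(\kappa\theta^2))$, and $\alpha_w-\alpha_u=O(\kappa\theta)$. So the right side of~\eqref{e:cos} equals
\[
r^2\bigl((j-\theta^2(\ell_w-\ell_u))^2+2\theta^2(y_w-y_u)^2+O(\kappa\theta^2)\bigr).
\]
This gives (a) with $\epsilon=O(\kappa+\theta^2)$.

In (b) we have $\|x-u\|+\|x-w\|\le\|u-w\|+O(r\theta^2)$. Thus $x$ lies in an ellipse of width $O(r\theta)$ around the segment $uw$. That segment is within $O(r\theta+r^2/R)=O(r\theta)$ of the circle $\rho=R$, so $y_x=O(1)$. The distances from $x$ to $u$ and $w$ are $ir$ and $(j-i)r$ up to $O(r\theta^2)$. By~\eqref{e:cos}, $\alpha_x-\alpha_u=(ir+O(r\theta^2))/R$. Hence $x$ is a location of layer $k_u+i$ with $\ell_x-\ell_u=O(1)$. Now apply (a), with a larger $H$, to $(u,x)$ and $(x,w)$.
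\end{proof}

\subsection{The channel}
We now prove Theorem~\ref{t:main}(a) for $d=2$. We fix, in this order, a large $K$, a small $\zeta<1$, a large $m_0$ and a small $c$. For an even integer $m\in[m_0/\theta,2m_0/\theta]$, set
\[
M=mK+3,\qquad \Lambda=(\nu+\tfrac12)mK+20K^2,\qquad 2\pi R=rM-r\theta^2\Lambda .
\]
Then $(k,y,\ell)$ and $(k+M,y,\ell+\Lambda)$ are the same point of the plane. We have $\theta^2\Lambda=o(1)$ and $\kappa=O(1/m_0)$, so Lemma~\ref{l:embed} applies with $H=K^3$. Since $r/\theta=(\sqrt2\,nr^5)^{1/3}$, a small $c$ ensures $R\le1/4$.

The parts of layers $0,\dots,M-1$ with $|y|\le\theta^{-1/2}$ and $|\ell|\le\theta^{-2}/4$ have disjoint images, which lie in an annulus of width $o(r)$. On these parts $V$ has exactly the law described in Section~\ref{s:layers}. We will look at nothing else.

\begin{lemma}\label{l:annulus}
With probability at least a positive constant depending only on $K$, the vertices in this annulus certify that $G$ has a hideout.
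\end{lemma}
\begin{proof}
\emph{Crossing the channel.} The channel consists of the boxes $B(i,j)$ with $0\le j\le m/2$ and $0\le i-j\le m/2$. With the moves $(i,j)\to(i+1,j)$ and $(i,j)\to(i+1,j+1)$, it is a square grid as in Fact~\ref{f:grid}.

A unit square contains a pin with a constant positive probability. So for large $K$, the box $B(0,0)$ contains a spread set of pins with probability at least $3/4$. In that case call $B(0,0)$ \emph{active} and store one such set in it.

Process the stages $i=0,\dots,m-1$ in order. The \emph{window} of $B(i,j)$ consists of the locations in layers $iK+1,\dots,(i+1)K$ with $|y|\le5K$ and $-1\le\ell-(i\nu+j)K\le6K$. An active box with stored set $A$ is \emph{open} if both of the following hold:
\begin{itemize}
\item the conclusion of Lemma~\ref{l:key} holds for $A$, $B(i+1,j)$ and $B(i+1,j+1)$;
\item among $A$ and the vertices of the window, no pair in consecutive layers has $|\slack|\le\zeta$.
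\end{itemize}
In this case the two next boxes become active. Each stores a spread set given by the lemma, unless it already has one. Inactive boxes, and the last box, are open by convention.

Both conditions depend only on $A$ and the window. The second fails with probability $O_K(\zeta)$. Given the layers up to $iK$, each box of stage $i$ is therefore closed with probability at most $q_1$. Windows whose indices $j$ differ by at least $7$ are disjoint. Apply Fact~\ref{f:lss} stage by stage, and then Fact~\ref{f:grid}. With probability at least $1/2$, $B(0,0)$ is active and an open path crosses the channel.

By induction every box on this path is active. Tracing links backwards gives pins $u_0,\dots,u_m$ with $u_0\in B(0,0)$ and $u_m\in B(m,m/2)$, in which consecutive pins are linked through the window of an open active box.

\emph{Closing the track.} Let $u_0^+=(M,y_{u_0},\ell_{u_0}+\Lambda)$, which is the same point as $u_0$. Layers $mK+1$ and $mK+2$ have not been examined. We ask that they contain vertices $b$ and $b'$, respectively, such that the offset and lag differences of $(u_m,b)$ and of $(b',u_0^+)$ lie in $[0,1]\times[2,3]$. We also ask that no other vertex of the same layer is within $K^3$ of $b$, or of $b'$, in both offset and lag. All this has probability at least $\exp(-2(2K^3+1)^2)$.

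The pairs $(u_m,b)$, $(b,b')$ and $(b',u_0^+)$ then have slack at least $1$, so they are edges of $G$. The first and the last are tight steps.

\emph{The hideout.} We claim that $S=\{u_0,\dots,u_m,b,b'\}$ is a hideout. By Lemma~\ref{l:embed}(a), $\|u_i-u_{i+1}\|>(K-1)r$. By part (b), a $K$-edge path from $u_i$ to $u_{i+1}$ visits consecutive layers inside the window. There, edges and steps coincide, since no slack lies in $[-\zeta,\zeta]$. So the shortest paths from $u_i$ to $u_{i+1}$ in $G$ are exactly the routes.

Take an isometric subgraph containing $S$, and let $u\in S$. The subgraph contains shortest paths from $u$ to its cyclic predecessor and successor in $S$. Let $u'$ and $u''$ be the neighbors of $u$ on these paths. A vertex $v\neq u$ dominating $u$ is within distance $r$ of both. By Lemma~\ref{l:embed}(b), it lies in the layer of $u$.

If $u=u_i$, the steps $(u',u)$ and $(u,u'')$ are tight. The same lemma gives $|\ell_v-\ell_u|\le T^2+T+1$ and $|y_v-y_u|\le3T$, which is impossible since $u$ is a pin. If $u\in\{b,b'\}$, then $\ell_{u''}-\ell_{u'}\le21K^2$. So $v$ is within $K^3$ of $u$ in both coordinates, which is impossible as well.
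\end{proof}

Different values of $m$ give radii at least $r$ apart, and hence disjoint annuli. The number of available values tends to infinity. Any fixed number of these annuli have total area $o(1)$, and they succeed independently. So $G$ has a hideout whp.

\section{Crossing one stage of the channel}\label{s:key}
This section proves Lemma~\ref{l:key}. We work only in the model of Section~\ref{s:layers}, and asymptotic notation refers to $K\to\infty$.

\subsection{Concentration}
Let $H_k$ be the least $\ell$ such that the origin reaches $(k,0,\ell)$. By~\eqref{e:shear}, the least lag that $u$ reaches at offset $y$, after $k$ steps, has the law of $\ell_u+(y-y_u)^2/k+H_k$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

\begin{lemma}\label{l:conc}
There is $\mu\in[0,2]$ such that $\|H_k-\mu k\|_q=O_q(k^{0.55})$ for all $k\ge1$ and $q\ge2$.
\end{lemma}
\begin{proof}
Let $k\ge2$, and first keep only the vertices with $|y|\le k^2$. For $|y|\le k^2$, let $f_j(y)$ be the least lag that the origin now reaches at offset $y$ in layer $j$. Then
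\[
f_{j+1}(y)=\min\{\ell_v+(y-y_v)^2:\ v\text{ a kept vertex of layer }j,\ \ell_v\ge f_j(y_v)\}.
\]
Run this recursion starting from an arbitrary continuous function $f$ in place of $f_{j+1}$, and let $\Psi_j(f)$ be the resulting expectation of $f_k(0)$. The functional $\Psi_j$ is monotone. By invariance under shifts of lag, $\Psi_j(f+s)=\Psi_j(f)+s$ for constants $s$.

Condition on the layers before $j$. They determine $F(y)=\min_z\bigl(f_j(z)+(y-z)^2\bigr)$, and $f_{j+1}\ge F$. For each $y$ we have $F(y)=\ell_v+(y-y_v)^2/2$, where $v$ is a reached vertex of layer $j-1$, or the origin if $j=1$. Consider the locations of layer $j$ that join $v$ to $(j+1,y,F(y)+s)$ by two steps. At offset $z$ their lags fill an interval of length $s-2(z-\frac{y+y_v}2)^2$. So they cover area at least $s-1$ in the strip, and
\[
\Pr[f_{j+1}(y)>F(y)+s]\le e^{1-s}.
\]
Both functions are $4k^2$-Lipschitz. A union bound over a net shows that $Z=\sup(f_{j+1}-F)$ has conditional $L^q$ norm $O_q(\log k)$. Since
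\[
\Psi_j(F)\le\Psi_j(f_{j+1})\le\Psi_j(F)+Z,
\]
the increments of the Doob martingale of $f_k(0)$ have $L^q$ norm $O_q(\log k)$. Burkholder's inequality gives $\|f_k(0)-\EX f_k(0)\|_q=O_q(\sqrt k\log k)$.

Moving greedily within $|y|\le1/2$ shows that $f_k(0)$ is at most $k$ plus a sum of $k-1$ independent exponential variables of mean $1$. A route that leaves $|y|\le k^2$ has final lag above $k^3$. Hence $0\le H_k\le f_k(0)$, and $H_k=f_k(0)$ unless $f_k(0)>k^3$. Writing $\bar H_k=\EX H_k$, we obtain
\begin{equation}\label{e:fluct}
0\le\bar H_k\le2k,\qquad \|H_k-\bar H_k\|_q=O_q(\sqrt k\log(k+1)).
\end{equation}

Next we show that $\bar H$ is nearly additive. Let $s=j+k$. For the offsets in one of the intervals $[0,1]$ and $[-1,0]$, the origin reaches all lags above $H_j+1$ in layer $j$. Continuing from the lowest vertex in that half-strip gives $\bar H_s\le\bar H_j+\bar H_k+3$.

Conversely, either $H_s>s^3$ or an optimal route uses a vertex $v$ of layer $j$ with $|y_v|\le s^2$ and $0\le\ell_v\le s^3$. Call a location $v$ in this range exceptional if the origin reaches it although $\ell_v<\bar H_j-s^{0.55}$, or if it reaches $(s,0,\ell_v+\bar H_k-s^{0.55})$. This event is independent of layer $j$ and has probability $O(s^{-7})$ by~\eqref{e:fluct}. So with probability $1-O(s^{-2})$ no vertex is exceptional, and then $H_s\ge\bar H_j+\bar H_k-2s^{0.55}$. Therefore
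\[
|\bar H_{j+k}-\bar H_j-\bar H_k|=O((j+k)^{0.55}).
\]
It follows that $\lim_i2^{-i}\bar H_{2^ik}$ exists, is within $O(k^{0.55})$ of $\bar H_k$, and is additive in $k$. So it equals $\mu k$ for some $\mu\in[0,2]$.
\end{proof}

For $k=k_w-k_u\ge1$, define the \emph{surplus}
\[
\sur(u,w)=\ell_w-\ell_u-\mu k-(y_w-y_u)^2/k .
\]
By convexity, for $k_u<k_v<k_w$,
\begin{equation}\label{e:super}
\sur(u,w)\ge\sur(u,v)+\sur(v,w).
\end{equation}
Let $D$ be the power of two in $[K^{0.03},2K^{0.03})$, and put
\[
\Delta_k=K^{0.01}k^{0.55},\qquad \sigma=\Delta_K=K^{0.56},\qquad \eta=K^{-0.04}.
\]

\begin{definition}[Regularity]
Layers $1,\dots,K-1$ are \emph{regular} if the following holds for all locations $u,w$ in layers $0,\dots,K$ with $k=k_w-k_u\ge1$ and with offsets and lags in $[-K^2,K^2]$. If $\sur(u,w)\ge\Delta_k$, then $u$ reaches $w$. If $u$ reaches $w$, then $\sur(u,w)\ge-\Delta_k$.
\end{definition}

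\begin{lemma}\label{l:reg}
The layers are regular with probability $1-O(K^{-10})$.
\end{lemma}
\begin{proof}
Take a grid of spacing $K^{-3}$ in $[-2K^2,2K^2]^2$ in each layer. By Lemma~\ref{l:conc} with large $q$ and a union bound, both implications hold for all pairs of grid points, with $\Delta_k-5$ in place of $\Delta_k$.

Routes between locations in this range have slopes $O(K)$. So a route survives if we change the offsets of its ends by at most $K^{-3}$, lower the initial lag by at least $1$, and raise the final lag by at least $1$. Thus, for every pair $(u,w)$, reachability implies reachability for one grid pair and follows from reachability for another. Both grid pairs can be chosen with surplus within $5$ of $\sur(u,w)$.
\end{proof}

\subsection{Tight steps}
For $u$ in layer $0$, let $h_u(y)$ be the least $\ell$ such that $u$ reaches $(K,y,\ell)$.

\begin{lemma}\label{l:lip}
Suppose the layers are regular and $|y_u|,|\ell_u|\le2K$. Then $h=h_u$ satisfies
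\begin{equation}\label{e:lip}
|h(y)-h(z)|\le10(|y-z|+D)
\end{equation}
for all $y,z\in[y_u-3K,y_u+3K]$.
\end{lemma}
\begin{proof}
Take a route from $u$ to $w=(K,y,h(y))$. Let $v_k$ be its location in layer $K-k$, and let $p_k=(y-y_{v_k})/k$. Regularity and the minimality of $h(y)$ give $|\sur(v_k,w)|\le\Delta_k$. Hence
\[
2k(p_k-p_{2k})^2=\sur(v_{2k},w)-\sur(v_{2k},v_k)-\sur(v_k,w)\le4\Delta_k .
\]
We have $\Delta_D=o(D)$. Summing $|p_k-p_{2k}|$ over $k=D,2D,4D,\dots,K/2$ therefore gives $|p_D|\le|p_K|+o(1)\le4$. For $|t|\le D$, rerouting from $v_D$ yields
\[
h(y+t)\le h(y)+2\Delta_D+2p_Dt+t^2/D\le h(y)+10D .
\]
Chaining such bounds, in both directions, proves~\eqref{e:lip}.
\end{proof}

The next lemma turns this coarse bound into a constant bound on slopes.

\begin{lemma}\label{l:seat}
Let $h(y)=\min_{v\in U}\bigl(\ell_v+(y-y_v)^2\bigr)$ for a set $U$ of vertices of one layer. Suppose that $h$ is continuous and satisfies~\eqref{e:lip} on $I=[y'-2D,y'+2D]$. Let $\psi$ be $40$-Lipschitz with $\psi(y')=0$ and $\psi(y)\ge20|y-y'|$, and let $y^*$ minimize $h+\psi$ on $I$. Then $|y^*-y'|\le D$, and for $|y-y^*|\le1$:
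\begin{enumerate}[(a)]
\item $h(y)\le h(y^*)+41|y-y^*|$;
\item every step from $U$ to a location with offset $y$ and lag at most $h(y)+1$ has slack at most $1$ and absolute slope at most $62$.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing $y^*$ with $y'$ gives $20|y^*-y'|\le10(|y^*-y'|+D)$, which is the first claim. Minimality also gives $h(z)\ge h(y^*)-40|z-y^*|$ on $I$. So a parabola attaining the minimum at $y^*$ has derivative at most $40$ in absolute value there. This proves (a).

In (b) the bound on the slack is immediate. If the step has slope $s$, then one of the points $z=y\pm1$ has
\[
h(y^*)-80\le h(z)\le h(y)+2-2|s|\le h(y^*)+43-2|s| .
\]
Thus $|s|\le62$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:key}}
Let $\nu=\mu+3/2$. It suffices to treat one of the two target boxes. Let $\ell_1\in\{(\mu+2)K,(\mu+3)K\}$ be its central lag.

Choose $A'\subseteq A$ of size $\Omega(K^{0.7})$ inside a square of side $K/100$, whose center has offset $y_0$ and lag $\ell_0$ and lies in $B(0,0)$. Define $p_0$ by $\ell_0+\mu K+p_0^2K=\ell_1$ and $p_0y_0\le0$. Then $1\le|p_0|\le\sqrt3$ and $|y_0+p_0K|\le\sqrt3K$. We use parameters
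\[
a\in[y_0,y_0+3D],\qquad p\in[p_0,p_0+0.01].
\]
Define the wedges
\[
W_0=\{(K,y,\ell):|y|\le2D,\ \ell\le-30|y|\},\qquad W(a,p,t)=\Phi_{0,a,t,p}(W_0).
\]
We say that $u$ \emph{aims at} $(a,p,t)$ if it reaches $W(a,p,t)$ and every route from $u$ to $W(a,p,t)$ begins with a tight step. It \emph{serves} $(a,p,t)$ if it also reaches $W(a,p,t-\eta)$. A triple is \emph{served} if some $u\in A'$ serves it.

\paragraph{Many triples are served on average.}
Suppose the layers are regular. Let $g(y)$ be the largest $\ell$ such that $(0,y,\ell)$ reaches $W_0$. Apply Lemma~\ref{l:lip}, after reversal, to each point of the upper boundary of $W_0$, and take the supremum. This shows that $g$ satisfies~\eqref{e:lip} on $[-2K,2K]$.

Let $Y$ be the set of offsets $y$ such that, for all $\ell\in[g(y)-1,g(y)]$, every route from $(0,y,\ell)$ to $W_0$ begins with slack at most $1$ and absolute slope at most $62$. By Lemma~\ref{l:seat} applied to $-g$, every interval of length $3D$ in $[-K,K]$ meets $Y$ in measure at least $1$.

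For $u\in A'$ define the unit interval
\[
I_u=\ell_u-2p(y_u-a)-g(y_u-a)+[0,1],
\]
which lies in $[-4K,4K]$ by regularity. If $y_u-a\in Y$ and $t\in I_u$, then $\Phi_{0,a,t,p}^{-1}(u)$ is one of the locations just described. Let $X(a,p)$ be the measure of the union of those $I_u$ for which $y_u-a\in Y$. Put $X(a,p)=0$ if the layers are not regular. By~\eqref{e:shear} and $|p|\le2$,
\begin{equation}\label{e:aim}
\int_{-4K}^{4K}\Pr[\text{some }u\in A'\text{ aims at }(a,p,t)]\,dt\ge\EX X(a,p).
\end{equation}

Now fix regular layers, and choose $a$ and $p$ uniformly and independently. Each $u$ has $y_u-a\in Y$ with probability at least $1/(3D)$. Given $a$, the intervals $I_u$ and $I_{u'}$ meet with probability at most $100/|y_u-y_{u'}|$. Since $A$ is spread, the expected number of meeting pairs is $O(|A'|K^{-0.05}\log K)=o(|A'|/D)$. So the average of $\EX X(a,p)$ over $(a,p)$ is at least $|A'|/(4D)$.

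Call $(a,p)$ \emph{favorable} if $\EX X(a,p)\ge|A'|/(8D)$. Since $X\le|A'|$, at least a $1/(8D)$ fraction of all pairs are favorable. Hence we can fix one $a$ and $\lceil K^{0.9}\rceil$ values of $p$ that give favorable pairs, with the numbers $pK$ at least $2K^{0.05}$ apart.

For each $u$, the values of $t$ for which $u$ reaches $W(a,p,t)$ but not $W(a,p,t-\eta)$ have measure $\eta=o(1/D)$. So by~\eqref{e:aim}, every favorable pair satisfies
\begin{equation}\label{e:serve}
\int_{-4K}^{4K}\Pr[(a,p,t)\text{ is served}]\,dt\ge\frac{|A'|}{9D}.
\end{equation}

\paragraph{Each favorable pair gives a served triple.}
Fix a favorable pair $(a,p)$, and let $w_t=(K,a+pK,t+p^2K)$ be the apex of $W(a,p,t)$. Suppose the layers are regular and $|t|\le5K$.

If $u$ serves $(a,p,t)$, then $\sur(u,w_t)\le2\sigma$. Otherwise $u$ would still reach $w_t$ after raising its lag by $T+1$, so some route from $u$ would begin with slack above $T$.

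Now let $u\in A'$ be any location with $\sur(u,w_t)\le2\sigma$. Let $v$ be an intermediate vertex, in layer $K-k$, of a route from $u$ to some $w\in W(a,p,t)$. By~\eqref{e:super} and regularity, $\sur(v,w_t)\le3\sigma$. The route gains lag $O(K)$, so $|y_w-y_v|=O(\sqrt{kK})$. Also $\ell_w\le\ell_{w_t}$ and $|y_w-y_{w_t}|\le2D$. Hence
\[
\sur(v,w_t)\ge\sur(v,w)-O(D\sqrt K)\ge-2\sigma .
\]

Cover $[-4K,4K]$ by consecutive intervals $J$ of length $\sigma$. The \emph{shell} of $J$ consists of the locations $v$ in layers $1,\dots,K-1$ with $|\sur(v,w_t)|\le3\sigma$ for some $t\in J$. Let $E_J$ be the event that, after deleting all vertices outside this shell, there are $t\in J$ and $u\in A'$ such that $\sur(u,w_t)\le2\sigma$ and $u$ serves $(a,p,t)$.

We have just seen that, for regular layers, $E_J$ holds exactly when $(a,p,t)$ is served for some $t\in J$. So~\eqref{e:serve} and Lemma~\ref{l:reg} give
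\[
\sum_J\Pr[E_J]\ge\frac{|A'|}{9D\sigma}-o(1)=\Omega(K^{0.11}).
\]
The quantity $\sur(v,w_t)-t$ does not depend on $t$. Therefore the shells of every eighth interval are disjoint, and the corresponding events are independent. It follows that no $E_J$ occurs with probability $\exp(-\Omega(K^{0.11}))$.

By a union bound, with probability $1-o(1)$ the layers are regular and each of our $\lceil K^{0.9}\rceil$ pairs extends to a served triple.

\paragraph{Landing on pins.}
Condition on such layers $1,\dots,K-1$, and let $u$ serve $(a,p,t)$. Put $y'=a+pK$ and $\psi(y)=30|y-y'|-2p(y-y')$. Then $W(a,p,t)$ is given by $|y-y'|\le2D$ and $\ell+\psi(y)\le t+p^2K$.

Apply Lemma~\ref{l:seat} to $h_u$ and $\psi$. Since $u$ reaches $W(a,p,t-\eta)$, we have $h_u(y^*)+\psi(y^*)\le t+p^2K-\eta$. By part (a) of that lemma, the \emph{landing zone}
\[
\{(K,y,\ell):\ |y-y^*|\le\eta/200,\ h_u(y)\le\ell\le h_u(y)+\eta/2\}
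\]
lies in $W(a,p,t)$. So every route from $u$ to the zone begins with a tight step. By part (b) it also ends with one. Thus every location of the zone is linked to $u$.

In the zone, $|(y-y_u)/K-p_0|\le0.02$. By regularity its lags are within $K/10$ of $\ell_1$, and so it lies in the target box. It has area $\eta^2/200$ and diameter $o(1)$. Layer $K$ is independent of everything examined so far, so the zone contains a pin with probability $\Omega(K^{-0.08})$.

Take one zone for each of our values of $p$. Offsets in different zones are at least $K^{0.05}$ apart, so these events are independent. With probability $1-o(1)$, $\Omega(K^{0.82})$ of them occur. The resulting pins contain the required spread set.\qed

\section{Dismantling in the plane}
It remains to prove Theorem~\ref{t:main}(b) for $d=2$. By~\cite{BDFM} we may assume $Cn^{-1/5}\le r\le n^{-1/6}$. Almost surely the vertices have distinct distances from $o$.

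\subsection{Stuck sets}
Call $S\subseteq V$ \emph{stuck} if $|S|\ge2$ and, for all $u\in S$ and $v\in V$ with $\|v-o\|<\|u-o\|$, some $w\in S$ lies in $N[u]\setminus N[v]$.

\begin{lemma}\label{l:stuck}
If $G$ is not cop-win, then it has a stuck set.
\end{lemma}
\begin{proof}
Start with $S=V$. Maintain a map $f:V\to S$ that fixes $S$, sends adjacent vertices to adjacent or equal ones, and does not increase the distance from $o$. If a pair $u,v$ violates the definition above, then $f(v)\ne u$ dominates $u$ in $G[S]$. Delete $u$, and compose $f$ with the map sending $u$ to $f(v)$. Since $G$ is not dismantlable, the process stops with $|S|\ge2$.
\end{proof}

Let $S$ be stuck, let $u_0$ be its farthest vertex from $o$, and put $R=\|u_0-o\|<1$. Then $R>r/2$, since a clique is not stuck.

In this section define $\theta$ by $\sqrt2\,(n/2)r^2\theta^3=1$. We can make $r/\theta$ exceed any constant by increasing $C$. Use Cartesian coordinates with $u_0=(0,0)$ and $o=(0,-R)$. Identify points with locations through~\eqref{e:cart}, taking $|\ell|\le\theta^{-2}/2$. Each $(x_1,x_2)\in S$ has $x_2\le-x_1^2/(2R)$ and $|x_1|\ge r|k|/2$. Hence
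\begin{equation}\label{e:curv}
y\le-\frac{r}{12R\theta}\,k^2\qquad\text{for all }(k,y,\ell)\in S.
\end{equation}
We will find a point of $S$ that violates this.

We take a union bound over the $n$ choices of $u_0$. Given its position, we can couple the other vertices with a Poisson process of intensity $n/2$ on $\mathbb R^2$ so that, with probability $1-e^{-\Omega(n)}$, all its points in the square are vertices of $G$. Call the points of this process \emph{marked}. They form independent processes of intensity $1$ in the layers. We extend these independently to the larger lags, which will play no role.

A \emph{frame} is a map $\Phi=\Phi_{i,a,t,p}$ from~\eqref{e:shear} with integer parameters. It has layer $i$, slope $p$ and \emph{size} $\max\{|i|,|a|,|t|,|p|\}$. Frames are closed under composition:
\begin{equation}\label{e:comp}
\Phi_{i,a,t,p}\circ\Phi_{i',a',t',p'}=\Phi_{i+i',\ a+a'+pi',\ t+t'+2pa'+p^2i',\ p+p'} .
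\end{equation}
The \emph{$\Phi$-coordinates} of $u$ are $\Phi^{-1}(u)$, and the \emph{cell} of $\Phi$ is $\Phi(\{0\}\times[0,1)^2)$. For any location $u$ and integer $p$, some frame of slope $p$ has $u$ in its cell. This frame has $a=\lfloor y_u\rfloor$ and $|t-\ell_u|\le2|p|+1$.

Let $\xi(\Phi)$ be the least $x\ge1$ such that a marked point has $\Phi$-coordinates in $\{0\}\times[-x,-1]\times[0,1]$. Then $\Pr[\xi(\Phi)>x]=e^{1-x}$.

\begin{lemma}\label{l:move}
Suppose that the size of $\Phi$ and $\xi=\xi(\Phi)$ are polylogarithmic in $n$. Let $u\in S$ lie in the cell of $\Phi$, and assume $R\ge\sqrt r$ or $u=u_0$. Then some $w\in S$ has $\Phi$-coordinates with
\[
|k|=1,\qquad y\ge-2\xi,\qquad |\ell|\le4\xi^2(1+y^2).
\]
\end{lemma}
\begin{proof}
Let $v$ be the marked point defining $\xi$. Below, $\tilde O$ hides polylogarithmic factors. In Cartesian coordinates, $v-u=(\tilde O(r\theta^2),-\sqrt2\,r\theta s)$ with $1\le s\le\xi+1$. This vector has length $o(\|u-o\|)$, and its angle with $o-u$ tends to zero. So $v$ is closer to the center than $u$ is, and by convexity it lies in the square. Hence $v\in V$, and there is $w\in S\cap N[u]\setminus N[v]$.

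Write $z=w-u=(z_1,z_2)$. Then
\[
\|z\|^2\le r^2<\|w-v\|^2\le\|z\|^2+2\sqrt2\,r\theta s\,z_2+\tilde O(r^2\theta^2).
\]
This gives $z_2\ge-\tilde O(r\theta)$, while~\eqref{e:curv} gives $z_2\le\tilde O(r\theta)$. It follows that $|z_1|=r-\tilde O(r\theta^2)$. So $w$ lies in a layer adjacent to that of $u$ and has polylogarithmic coordinates.

Pass to $\Phi$-coordinates, where $k_w=k=\pm1$. Since slack is invariant, \eqref{e:dist} gives
\[
k(\ell_w-\ell_u)\ge(y_w-y_u)^2,\qquad k(\ell_w-\ell_v)\le(y_w-y_v)^2+1 .
\]
Here $\ell_u,\ell_v\in[0,1]$ and $y_u-y_v=s$. Subtracting, we get $y_w-y_u\ge-s/2-1/s\ge-2\xi$. The same two inequalities give $|\ell_w|\le(|y_w|+\xi)^2+2$.
\end{proof}

\subsection{Good frames}
Large values of $\xi$ do occur, and they cause the logarithm in the earlier bounds. We show that they are too sparse to matter. Let $L_0$ be a large constant and $L_{j+1}=L_j^{50}$.

\begin{definition}[Good frame]
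A frame $\Phi$ is \emph{$0$-good} if $\xi(\Phi)\le L_0^{1/3}$. It is \emph{$(j+1)$-good} if the frames $\Phi\circ\Phi'$, with $\Phi'$ of size at most $L_{j+1}$, satisfy two conditions: all of them have $\xi\le L_j$, and those that are not $j$-good lie in at most $L_j^2$ layers.
\end{definition}

\begin{lemma}\label{l:good}
A frame fails to be $j$-good with probability $\pi_j\le\exp(-L_j^{1/100})$.
\end{lemma}
\begin{proof}
This is clear for $j=0$. Whether a frame is $j$-good depends only on the layers within $2L_j$ of its own. Among more than $L_j^2$ layers, at least $L_j/5$ are pairwise more than $4L_j$ apart. With $P=(2L_{j+1}+1)^4$, we have $P\pi_j\le1/e$ by induction. So
\[
\pi_{j+1}\le Pe^{1-L_j}+(P\pi_j)^{L_j/5}\le\exp(-L_j^{1/2}).\qedhere
\]
\end{proof}

Let $a_j=L_0+2-2^{1-j}$.

\begin{lemma}\label{l:climb}
Assume $R\ge\sqrt r$. Let $\Phi$ be a $j$-good frame whose cell meets $S$, where $L_j$ and the size of $\Phi$ are polylogarithmic. Then some point of $S$ has $\Phi$-coordinates with
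\[
|k|\le L_j,\qquad y+a_jk^2\ge|k|+2,\qquad |\ell|\le L_j(1+y^2).
\]
\end{lemma}
\begin{proof}
We use induction on $j$. By~\eqref{e:comp} and $\sum_{i\le j}L_i\le2L_j$, all frames met in the recursion obey one polylogarithmic bound on their size. The case $j=0$ is Lemma~\ref{l:move}.

Let $\Phi$ be $(j+1)$-good, put $L=L_j$, and work in $\Phi$-coordinates. Let $\mathcal B$ be the set of at most $L^2$ layers from the definition. Put
\[
\varphi(k)=a_jk^2+3L\sum_{b\in\mathcal B}(|k-b|-|b|),\qquad F(u)=y_u+\varphi(k_u).
\]
Call a point \emph{unfinished} if $y+a_{j+1}k^2<|k|+2$. An unfinished point with $F\ge0$ satisfies $2^{-j}k^2<(3L^3+1)|k|+2$, and therefore
\begin{equation}\label{e:box}
|k|\le L^4,\qquad |y|\le L^{10},\qquad F\le L^8 .
\end{equation}

We walk in $S$, starting in the cell of $\Phi$, where $F\ge0$. Suppose the current point $u$ is unfinished, with $F(u)\ge0$ and $|\ell_u|\le L^{40}$. Let $p$ be an integer nearest to $-2a_jk_u-3L\sum_b\sgn(k_u-b)$, so that $|p|\le L^6$. Choose a frame $\Phi'$ of slope $p$ with $u$ in its cell. Its size is at most $L_{j+1}$.

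If $k_u\notin\mathcal B$, apply the induction hypothesis to $\Phi\circ\Phi'$. Otherwise apply Lemma~\ref{l:move} to it, with $\xi\le L$. In both cases we get $w\in S$ whose $(\Phi\circ\Phi')$-coordinates $(k',y',\ell')$ satisfy $|k'|\le L$ and $|\ell'|\le4L^2(1+y'^2)$. Since $y_w=y'+\lfloor y_u\rfloor+pk'$, the convexity of $\varphi$ gives
\[
F(w)-F(u)\ge y'-1-|k'|/2+a_jk'^2+3L|k'|\cdot\mathbf 1[k_u\in\mathcal B]\ge1 .
\]
Moreover $|y'|\le|y_w|+2L^{10}$, and so by~\eqref{e:shear},
\begin{equation}\label{e:lag}
|\ell_w-\ell_u|\le|\ell'|+2|p|+1+2|py'|+p^2|k'|\le L^{23}+L^7y_w^2 .
\end{equation}
Move to $w$ and repeat.

By~\eqref{e:box}, the walk visits at most $L^8+1$ unfinished points. A move to an unfinished point changes the lag by at most $L^{28}$, so the condition $|\ell_u|\le L^{40}$ is maintained. Thus the walk arrives at a point that is not unfinished. This point has $|k|\le L^4+L$, and $|\ell|\le L_{j+1}(1+y^2)$ by~\eqref{e:lag}.
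\end{proof}

To finish, let $j$ be the first index with $L_j^{1/100}\ge2\log n$. Then $L_j$ is polylogarithmic. By Lemma~\ref{l:good}, whp the identity frame is $j$-good for all $n$ choices of $u_0$. Its cell contains $u_0$.

If $R\ge\sqrt r$, Lemma~\ref{l:climb} gives a point of $S$ with $y>-(L_0+2)k^2$. This contradicts~\eqref{e:curv} once $C$ is so large that $r/\theta\ge12(L_0+2)$. If $R<\sqrt r$, Lemma~\ref{l:move} gives a point of $S$ with $|k|=1$ and $y\ge-2L_j$. This also contradicts~\eqref{e:curv}, because $r/(R\theta)\ge n^{1/12}$.

So whp there is no stuck set, and $G$ is cop-win by Lemma~\ref{l:stuck}. This completes the proof of Theorem~\ref{t:main}.

\end{document}
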